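# A one-identity proof of the Nguyen–Zaag Lyapunov theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nguyen and Zaag found a Lyapunov functional in similarity variables for the equation
$$u_t=\Delta u+|u|^{p-1}u\,\bigl(1+\mu\log^{-a}(2+u^2)\bigr),\qquad a>0,\ \mu\in\mathbb R .$$
We observe that, up to an explicit function of time, their functional is the ordinary energy of a rescaled unknown. Their theorem then follows from one energy identity and the sign of one explicit derivative. We also reprove its principal application, the blow-up rate and limit, without the Giga–Matsui–Sasayama bootstrap.

## 1. Introduction

### Setting

Let $p>1$, $a>0$, $\mu\in\mathbb R$, and put
$$\beta=\frac1{p-1},\qquad m(z)=1+\frac{\mu}{\log^a(2+z^2)},\qquad f(z)=|z|^{p-1}z\,m(z).$$
Write $\mu_+=\max\{\mu,0\}$. The function $m$ is even and $C^1$, and
$$m(z)\to1\ \text{ as }|z|\to\infty,\qquad zm'(z)\ge-\frac{2a\mu_+}{\log^{a+1}(2+z^2)}.\tag{1}$$
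We use nothing else about $m$.

Let $u$ solve $u_t=\Delta u+f(u)$ on $\mathbb R^n\times[0,T)$, with $u(0)\in L^\infty$ and $u$ bounded on $\mathbb R^n\times[0,t]$ for each $t<T$. The time $T$ need not be the blow-up time. For $b\in\mathbb R^n$ set
$$w(y,s)=w_{b,T}(y,s)=(T-t)^\beta u\bigl(b+y\sqrt{T-t},\,t\bigr),\qquad s=-\log(T-t).$$
Let $\rho=(4\pi)^{-n/2}e^{-|y|^2/4}$ and $\mathcal Aw=\rho^{-1}\operatorname{div}(\rho\nabla w)$. Then
$$w_s=\mathcal Aw-\beta w+|w|^{p-1}w\,m(e^{\beta s}w).\tag{2}$$
We write $\|\cdot\|$ for the norm of $L^2_\rho$. Integrals without limits are over $\mathbb R^n$. Define
$$\mathcal E(s)=\int\Bigl(\frac12|\nabla w|^2+\frac\beta2w^2-\int_0^{|w|}r^p\,m(e^{\beta s}r)\,dr\Bigr)\rho,\qquad 
\mathcal J(s)=e^{\frac\gamma a s^{-a}}\mathcal E(s)+\theta s^{-a}.$$
These are exactly the functionals $\mathcal E$ and $\mathcal J_a$ of [NZ]. Indeed, if $h(z)=f(z)-|z|^{p-1}z$ and $H(z)=\int_0^zh$, the inner integral equals $\frac{|w|^{p+1}}{p+1}+e^{-(p+1)\beta s}H(e^{\beta s}w)$.

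On compact time intervals in $(0,T)$, the functions $u,\nabla u,\nabla^2u,u_t$ are continuous and bounded. The Gaussian weight therefore justifies the differentiations and integrations by parts below. At the initial time $s=-\log T$ we put $\mathcal E=+\infty$ if $w\notin H^1_\rho$. Otherwise $w$ is continuous in $H^1_\rho$ at that time, by Duhamel's formula. So it suffices to argue for $s>-\log T$.

### Results

The main theorem of [NZ] is their Theorem 1, which they call their main contribution. It asserts (3) below for Sobolev subcritical $p$ and for some $\gamma,\theta_0,s_0$ depending on $a,p,n,\mu$. We prove it in a slightly stronger form.

**Theorem 1 (Lyapunov functional).** *Let $p>1$, $a>0$, $\mu\in\mathbb R$, and choose any*
$$\gamma>\gamma_*:=a\mu_+(2\beta)^{1-a},\qquad \theta_0>0 .$$
*There is $s_0=s_0(a,p,\mu,\gamma,\theta_0)\ge1$ such that, for every solution $w$ of (2), every $\theta\ge\theta_0$ and all $s_2>s_1\ge\max\{s_0,-\log T\}$,*
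$$\mathcal J(s_2)-\mathcal J(s_1)\le-\frac12\int_{s_1}^{s_2}\|w_s\|^2\,ds.\tag{3}$$

Its principal application is Theorem 2 of [NZ], which we also reprove. No sign condition is imposed on $u$.

**Theorem 2 (blow-up rate and limit).** *Assume $(n-2)p<n+2$. There is $s_0=s_0(a,p,\mu)$ with the following property. Let $u$ blow up at time $T$, put $s'=\max\{s_0,-\log T\}$, and let $\|w_{b,T}(s')\|_\infty\le M$.*

1. *For all $s\ge s'$, we have $\|w_{b,T}(s)\|_\infty\le C(a,p,n,\mu,M)$.*
2. *If $b$ is a blow-up point, then $w_{b,T}(s)$ converges to $\kappa$ or to $-\kappa$ as $s\to\infty$, where $\kappa=\beta^\beta$. The convergence is locally uniform and in $L^2_\rho$.*

The finer expansions and the numerical method of [NZ] are not treated here.

### Previous proofs

For $\mu=0$, the monotonicity of $\mathcal E$ and the blow-up limit are due to Giga and Kohn [GK1, GK3]. They obtained the rate for positive solutions, and for all solutions in a smaller range of $p$ [GK2]. Giga, Matsui and Sasayama [GMS] reached the full subcritical range, using a bootstrap of Quittner [Q].

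Nguyen [N] treated general perturbations of the above size when $a>1$. Nguyen and Zaag [NZ] reached every $a>0$ for the present $f$. Both papers follow a method of Hamza and Zaag [HZ1].

The proof in [NZ] is the simplest previous proof of (3) that I know. Later work on related equations first proves polynomial bounds on $w$ [HZ2], or builds the energy once an upper bound on the rate is available [C]. The proof in [NZ] has five ingredients:

- estimates for the rescaled $h$ and $H$;
- a cancellation estimate for $(p+1)H(z)-zh(z)$;
- two integral identities, with multipliers $w_s$ and $w$;
- an absorption argument bounding $\int|w|^{p+1}\rho$ by the energy and the dissipation;
- a differential inequality for $\mathcal E$, solved by an integrating factor.

For Theorem 2, [NZ] refers to [N], which adapts the bootstrap of [GMS]. That scheme rests on localized energies, maximal regularity and interpolation. It also underlies the recent work [MTZ] on non-convex domains.

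### What is new

Section 2 is the entire proof of Theorem 1. We divide $w$ by a slowly increasing factor $\lambda(s)$, chosen so that the nonlinearity becomes increasing in time outside a negligible range of amplitudes. The ordinary energy identity then gives the result.

In terms of $w$, this means using the single multiplier $w_s-(\lambda'/\lambda)w$. The gain is that the term which had to be estimated now has a favourable sign. We need no estimate on $H$, no cancellation lemma, no $L^{p+1}$ bound and no differential inequality for $\mathcal E$. The proof also gives an explicit range of $\gamma$, allows every $\theta>0$, and uses only the one-sided condition (1) in place of the particular form of $h$.

Sections 3 and 4 are needed only for Theorem 2. There we replace the bootstrap by one triangle inequality, applying Theorem 1 with two different terminal times. For $\mu=0$ this gives a short proof of the theorem of [GMS].

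## 2. Proof of Theorem 1

Put
$$\lambda(s)=e^{-\frac{\gamma}{2a}s^{-a}},\qquad \varepsilon(s)=\frac{\lambda'}{\lambda}=\frac\gamma2s^{-a-1},\qquad v=\frac w\lambda,\qquad k(r,s)=\lambda^{p-1}m(\lambda e^{\beta s}r).$$
In this section, $C$, $o(1)$ and "large $s$" depend only on $a,p,\mu,\gamma,\theta_0$.

**The identity.** In terms of $v$,
$$\mathcal J-\theta s^{-a}=\lambda^{-2}\mathcal E=\int\Bigl(\frac12|\nabla v|^2+\frac\beta2v^2-\int_0^{|v|}r^pk(r,s)\,dr\Bigr)\rho .$$
Dividing (2) by $\lambda$ gives
$$\mathcal Av-\beta v+|v|^{p-1}v\,k(|v|,s)=q,\qquad\text{where } q:=\frac{w_s}\lambda=v_s+\varepsilon v .$$
Differentiating the energy and integrating by parts, we obtain
$$\frac d{ds}\bigl(\lambda^{-2}\mathcal E\bigr)=\int\Bigl(-q^2+\varepsilon qv-\int_0^{|v|}r^pk_s(r,s)\,dr\Bigr)\rho.\tag{4}$$

**The sign.** With $z=\lambda e^{\beta s}r$,
$$k_s=\lambda^{p-1}\bigl[(p-1)\,\varepsilon\,m(z)+(\beta+\varepsilon)\,zm'(z)\bigr].$$
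By (1), $k_s\ge-C$ for all $r\ge0$ and $s\ge1$. If $r\ge\varepsilon$, then
$$\log(2+z^2)\ge2\beta s+2\log(\lambda\varepsilon)=(2\beta+o(1))s .$$
So (1) gives, uniformly in $r\ge\varepsilon$,
$$s^{a+1}k_s\ \ge\ \frac{\gamma}{2\beta}-\frac{2a\mu_+\beta}{(2\beta)^{a+1}}+o(1)=\frac{\gamma-\gamma_*}{2\beta}+o(1).$$
Since $\gamma>\gamma_*$ and $s^{a+1}\varepsilon^2\to0$, for large $s$ we have
$$k_s(r,s)\ge\varepsilon^2-C\,\mathbf 1_{\{r<\varepsilon\}}\qquad\text{for all }r\ge0.\tag{5}$$

**Conclusion.** Insert (5) and $\varepsilon qv\le\frac12q^2+\frac12\varepsilon^2v^2$ into (4):
$$\frac d{ds}\bigl(\lambda^{-2}\mathcal E\bigr)\le-\frac12\|q\|^2+\varepsilon^2\int\Bigl(\frac{v^2}2-\frac{|v|^{p+1}}{p+1}\Bigr)\rho+C\varepsilon^{p+1}.$$
The expression in parentheses is at most $\frac12$. Also $\|q\|\ge\|w_s\|$, because $\lambda\le1$. Hence
$$\mathcal J'(s)\le-\frac12\|w_s\|^2+Cs^{-2a-2}-a\theta s^{-a-1}\le-\frac12\|w_s\|^2$$
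for large $s$ and all $\theta\ge\theta_0$. Integration gives (3). $\qquad\blacksquare$

Amplitude normalizations that follow the associated ODE appear in [HZ2, C]. Here $\lambda$ is chosen instead to produce the sign in (5).

## 3. The blow-up rate

Fix $\gamma=\gamma_*+1$ and $\theta=\theta_0=1$. Put $A=\sup|m|\ge1$, so that $|f(z)|\le A|z|^p$. We first record the usual consequences of monotonicity (cf. [GK2, N]).

**Lemma 3.** *Let $s_0=s_0(a,p,\mu)$ be large enough. If $w$ solves (2) on $[\sigma,\infty)$ with $\sigma\ge s_0$, then for $s\ge\sigma$,*
$$\|w(s)\|^{p+1}\le C\mathcal J(\sigma),\qquad \int_\sigma^\infty\|w_s\|^2\,ds\le2\mathcal J(\sigma),\qquad \int_s^{s+1}\!\!\int|w|^{p+1}\rho\le C\bigl(1+\mathcal J(\sigma)\bigr),$$
*where $C=C(a,p,\mu)$.*

*Proof.* Since $m\to1$, we have $zf(z)-2\int_0^zf\ge c|z|^{p+1}-C$ for some $c>0$. Multiply (2) by $w\rho$ and use this with $z=e^{\beta s}w$:
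$$\frac12\frac d{ds}\|w\|^2\ge c\int|w|^{p+1}\rho-2\mathcal E-Ce^{-s}\ge c\int|w|^{p+1}\rho-2\lambda^2\mathcal J.\tag{6}$$
The last step holds for large $s$, because $\mathcal E=\lambda^2(\mathcal J-s^{-a})$.

By Jensen's inequality, $\int|w|^{p+1}\rho\ge\|w\|^{p+1}$. Recall that $\mathcal J$ is nonincreasing and that $\lambda$ increases to $1$. If $\mathcal J$ were ever negative, (6) would force $\|w\|^2$ to blow up in finite time. So $\mathcal J\ge0$, and (3) gives the second estimate.

We may now replace $\lambda^2\mathcal J$ by $\mathcal J(\sigma)$ in (6). If $c\|w(s)\|^{p+1}>2\mathcal J(\sigma)$ at some $s\ge\sigma$, then again $\|w\|^2$ blows up in finite time. This proves the first estimate. Integrating (6) over $[s,s+1]$ gives the third. $\qquad\blacksquare$

The next proof combines two known observations. Bounded dissipation makes a high peak almost stationary on its own scale [G, GK2]. Varying the centre of the similarity variables gives Morrey-type bounds, a device used for supercritical equations (see [S]). For subcritical $p$, the two together exclude high peaks.

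### Proof of Theorem 2(1)

Constants now depend only on $a,p,n,\mu,M$. Subcriticality means that
$$\nu:=(p+1)\beta-\frac n2=2\beta+1-\frac n2>0 .$$

**Step 1: a bound on $\mathcal J$ for all centres.** Let $t'=T-e^{-s'}$ and $\tau_0=\frac14A^{-1}(M+1)^{-p}$. The function
$$U(x,\tau)=e^{-\beta s'}u\bigl(e^{-s'/2}x,\ t'+e^{-s'}\tau\bigr)$$
satisfies $|U_\tau-\Delta U|\le A|U|^p$ and $\|U(0)\|_\infty\le M$. Duhamel's formula gives
$$\|U(\tau)\|_\infty\le M+1\quad(0\le\tau\le2\tau_0),\qquad\|\nabla U(\tau_0)\|_\infty\le C.\tag{7}$$

Put $t_0=t'+\tau_0e^{-s'}$. Let $b\in\mathbb R^n$ and $T'\in(t_0,T]$. Since $T'-t_0\le e^{-s'}$, (7) bounds $w_{b,T'}$ and its gradient at the similarity time $-\log(T'-t_0)\ge s_0$. Therefore
$$\mathcal J[w_{b,T'}]\bigl(-\log(T'-t_0)\bigr)\le C.$$
So Lemma 3 applies to every $w_{b,T'}$ for $t\ge t_0$, with uniform constants.

**Step 2: three estimates at a peak.** Fix $S>s'$ and let
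$$N=\sup_{s'\le s\le S}\|w_{b,T}(s)\|_\infty .$$
This number is finite and independent of $b$. We must bound it independently of $S$, and may assume $N>2(M+1)$.

Choose $b$ and $s_*\in[s',S]$ such that $w=w_{b,T}$ satisfies $|w(0,s_*)|\ge N/2$. Let $t_*=T-e^{-s_*}$ and $d=T-t_*$. By (7), $t_*-t_0\ge\tau_0e^{-s'}\ge\tau_0(T-t_0)$.

Label the times $t<t_*$ by
$$\tau=\frac{t_*-t}{T-t},\qquad\text{and write}\qquad W(\tau)=w\bigl(\cdot,\ s_*+\log(1-\tau)\bigr)$$
for the corresponding profile. Every $\tau\in(0,\tau_0]$ corresponds to a time $t\in[t_0,t_*)$. Let $\Gamma_\tau(y)=(4\pi\tau)^{-n/2}e^{-|y|^2/(4\tau)}$ be the heat kernel, and put
$$\delta=\frac{N^{1-p}}{8A}.$$
Let $L\ge2$, and suppose that $3L\delta\le\tau_0$. The constants below do not depend on $L$.

*(a) The peak has mass at scale $\delta$.* Apply Duhamel's formula to $u(b,t_*)$, starting at the time labelled $\delta$. The time interval has length $d\delta/(1-\delta)\le2d\delta$, and on it $|f(u)|\le AN^pd^{-\beta-1}$. Multiplying by $d^\beta$ gives
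$$\frac N2\le\int|W(\delta)|\,\Gamma_\delta+2A\delta N^p .$$
By the choice of $\delta$,
$$\frac N4\le\int|W(\delta)|\,\Gamma_\delta.\tag{8}$$

*(b) A bound at the larger scale $L\delta$.* Apply Lemma 3 to $w_{b,t_*}$, whose terminal time is $t_*$. A change of variables shows that, at the time labelled $\tau$,
$$\int|w_{b,t_*}|^{p+1}\rho=\tau^{(p+1)\beta}\int|W(\tau)|^{p+1}\Gamma_\tau .$$
The times with $L\delta d\le t_*-t\le eL\delta d$ form a unit interval of similarity time for $w_{b,t_*}$. Their labels lie in $[L\delta/2,\,3L\delta]\subset[\delta,\tau_0]$. By the third estimate of Lemma 3, there is $\tau\in[L\delta/2,\,3L\delta]$ with
$$\Bigl(\int|W(\tau)|^{p+1}\Gamma_\tau\Bigr)^{\frac1{p+1}}\le C\tau^{-\beta}.\tag{9}$$

*(c) The profile changes little between these two times.* For $w$, the similarity times labelled $\delta$ and $\tau$ differ by at most $-\log(1-\tau)\le2\tau$. The second estimate of Lemma 3 and the Cauchy–Schwarz inequality give
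$$\|W(\delta)-W(\tau)\|\le C\tau^{1/2}.\tag{10}$$

**Step 3: the triangle inequality.** The kernel $\Gamma_\delta$ has integral one, and
$$\Gamma_\delta\le(\tau/\delta)^{n/2}\,\Gamma_\tau,\qquad \Gamma_\delta\le\delta^{-n/2}\rho .$$
By Hölder's inequality and (8)–(10),
$$\frac N4\le\int|W(\tau)|\,\Gamma_\delta+\int|W(\delta)-W(\tau)|\,\Gamma_\delta\le C\tau^{-\beta}\Bigl(\frac\tau\delta\Bigr)^{\frac n{2(p+1)}}+C\delta^{-n/4}\tau^{1/2}.$$
Multiply by $\delta^\beta$. Since $N\delta^\beta=(8A)^{-\beta}$ and $L/2\le\tau/\delta\le3L$, we get
$$1\le C_1\Bigl(L^{-\frac\nu{p+1}}+L^{1/2}\delta^{\nu/2}\Bigr),\tag{11}$$
with $C_1=C_1(a,p,n,\mu,M)$.

Now fix $L\ge2$ with $C_1L^{-\nu/(p+1)}\le\frac12$. Either $3L\delta>\tau_0$, or (11) applies and gives $\delta^\nu\ge(4C_1^2L)^{-1}$. In both cases $\delta$ is bounded below. Hence $N=(8A\delta)^{-\beta}\le C$. $\qquad\blacksquare$

## 4. The blow-up limit

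This part follows the classical route of [GK1, GK3]. Besides standard parabolic theory, it uses one result on the unperturbed stationary equation.

> **Giga–Kohn Liouville theorem** [GK1]. If $p>1$ and $(n-2)p\le n+2$, the only bounded solutions of $\mathcal AV-\beta V+|V|^{p-1}V=0$ on $\mathbb R^n$ are $0$, $\kappa$ and $-\kappa$.

### Proof of Theorem 2(2)

**Convergence.** By part (1), $w=w_{b,T}$ is bounded for $s\ge s'$. Restarting (7) at later times gives $\|\nabla w(s)\|_\infty\le C$ for $s\ge s'+1$.

Let $s_j\to\infty$. By interior parabolic estimates, a subsequence of $w(\cdot,s_j+\cdot)$ converges locally uniformly, together with its spatial gradient. The limit is independent of time, since $\int^\infty\|w_s\|^2ds<\infty$. Moreover $|z|^p\,|m(e^{\beta s}z)-1|\to0$ uniformly for bounded $z$. So the limit is a bounded solution of the stationary equation above, and equals $0$ or $\pm\kappa$.

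Since $w(0,s)$ is continuous in $s$, this constant is the same for all sequences. Thus $w(s)$ converges to it in $C^1_{\rm loc}$, and in $H^1_\rho$ by dominated convergence.

**The limit is not zero.** Suppose that it is. Then $\mathcal J[w_{b,T}](s)\to0$. Given $\eta>0$, choose $\sigma\ge s'+1$ with $\mathcal J[w_{b,T}](\sigma)<\eta$. By continuity in the centre, there is $R>0$ such that $\mathcal J[w_{x,T}](\sigma)<\eta$ for $|x-b|\le R$. Lemma 3 gives
$$\|w_{x,T}(s)\|^{p+1}\le C\eta\qquad(|x-b|\le R,\ s\ge\sigma).$$
These functions are uniformly Lipschitz in $y$, so $|w_{x,T}(0,s)|$ is uniformly small when $\eta$ is small.

Fix $\omega>0$ with $4A\omega^{p-1}\le\beta$. Taking $\eta$ small enough and $t_1=T-e^{-\sigma}$, we obtain
$$|u(x,t)|\le\omega(T-t)^{-\beta}\qquad(|x-b|\le R,\ t_1\le t<T).\tag{12}$$

We finish with a standard barrier argument (cf. [QS, §25]). Let $\psi(x)=c_1(R^2-|x-b|^2)^2$. Choose $c_1>0$ so small that, in the open ball,
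$$\psi\le T-t_1,\qquad |\Delta\psi|+(\beta+1)\frac{|\nabla\psi|^2}{\psi}\le\frac12 .$$
This is possible because $|\nabla\psi|^2/\psi=16c_1|x-b|^2$. Put $D=T-t+\psi$ and $\bar u=2^\beta\omega D^{-\beta}$. Then
$$\bar u_t-\Delta\bar u=\frac{\beta\bar u}D\Bigl(1+\Delta\psi-(\beta+1)\frac{|\nabla\psi|^2}D\Bigr)\ge\frac{\beta\bar u}{2D}\ge A\bar u^p\ge f(\bar u).$$
By (12), $|u|\le\bar u$ on the parabolic boundary of the cylinder. Since $f$ is odd and locally Lipschitz, comparison gives $|u|\le\bar u$ inside. But $\bar u$ is bounded near $(b,T)$, so $b$ is not a blow-up point. This contradiction completes the proof. $\qquad\blacksquare$
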